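\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\stmod}{\underline{\mathrm{mod}}\,}
\newcommand{\sthom}{\underline{\mathrm{Hom}}_A}
\newcommand{\stend}{\underline{\mathrm{End}}_A}
\newcommand{\Hom}{\mathrm{Hom}_A}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}

\title[On simple-minded systems in tubes]{On simple-minded systems in tubes and the growth of socles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cS$ be a simple-minded system over a self-injective algebra. Chan, Liu and
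Zhang proved that a tube of rank $n$ in the stable Auslander-Reiten quiver contains
at most $n-1$ members of $\cS$, each of quasi-length at most $n-1$. We give a short
proof of both bounds. It uses one subadditive function, the length of the socle
relative to $\cS$, and the fact that this function is unbounded on the tube. The
proof also places all these members in a single wing of height $n-1$.
\end{abstract}

\maketitle

\section{Statements of the results}

Throughout, $A$ is a finite-dimensional self-injective algebra over an algebraically
closed field $k$, and modules are finitely generated left $A$-modules. We write
$\stmod A$ for the stable module category, $\sthom(-,-)$ for its morphism spaces,
and $\tau$ for the Auslander-Reiten translate.

Call a class of modules \emph{closed} if it contains the projective modules and is
closed under isomorphisms, extensions and direct summands.

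\begin{Def}[\cite{KL}]\label{def:sms}
A set $\cS$ of indecomposable non-projective modules is a \emph{simple-minded
system} (\emph{sms}) if it has the following two properties.
\begin{enumerate}[(1)]
\item (orthogonality) For $S,T\in\cS$ we have $\stend(S)\cong k$, and
$\sthom(S,T)=0$ if $S\neq T$.
\item (generation) A closed class containing $\cS$ contains every module.
\end{enumerate}
\end{Def}

Koenig and Liu \cite{KL} and Dugas \cite{Dugas} express generation by asking that
modules have finite filtrations by $\cS$. Either formulation gives (2) by induction
on the length of a filtration, so what follows applies to both.

The model for an sms is the set of non-projective simple modules, and one may ask
whether the members of an arbitrary sms sit in the Auslander-Reiten quiver as the
simple modules do. A component $\cC$ of this quiver is \emph{stably quasi-serial of
rank $n$} if deleting its projective vertices leaves the tube
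$\mathbb{Z}A_\infty/\langle\tau^n\rangle$. The $\tau$-orbits of the tube are numbered
$1,2,\ldots$ from the mouth, and the number of the orbit of a module is its
\emph{quasi-length}. Malicki and Skowro\'nski \cite{MS} showed that the simple and
the projective modules in such a component together number at most $n-1$. For an
arbitrary sms, Chan, Liu and Zhang obtained the following two theorems.

\begin{Thm}[{\cite[Theorem 1.3]{CLZ}}]\label{thm:number}
If $\cS$ is an sms of $A$ and $\cC$ is a stably quasi-serial component of rank $n$,
then $|\cS\cap\cC|\leq n-1$. In particular, $\cS$ meets no homogeneous tube.
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.5]{CLZ}}]\label{thm:length}
With $\cS$ and $\cC$ as above, each module in $\cS\cap\cC$ has quasi-length at most
$n-1$.
\end{Thm}

Both bounds are attained \cite[Remarks 1.4 and 1.6]{CLZ}. Theorem \ref{thm:number}
has since been applied to sms's of domestic Brauer graph algebras \cite{Zhang}. We
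know of no proof of either theorem other than the original one.

This note derives the two theorems from one numerical statement, Proposition
\ref{prop:weights}. No result of \cite{CLZ} is used. The facts we quote are all
in the textbooks \cite{ARS,Happel}, and they are stated in Section \ref{sec:remind}.

Section \ref{sec:strategy} states the proposition, compares the method with earlier
work, and draws a further consequence. After the reminders of Section
\ref{sec:remind}, we prove the proposition in Section \ref{sec:weights} and the
theorems in Section \ref{sec:theorems}.

\section{Strategy and a consequence}\label{sec:strategy}

Fix an sms $\cS$ and a stably quasi-serial component $\cC$ of rank $n$. Label the
modules at the mouth as $X_i$ for $i\in\mathbb{Z}$, with $X_{i+n}=X_i$ and
$\tau X_i=X_{i-1}$. The \emph{coray} of $X_i$ is the sectional path
\[
\cdots\to[3]X_i\to[2]X_i\to[1]X_i=X_i
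\]
in the tube. Thus $[r]X_i$ has quasi-length $r$ and $\tau([r]X_i)=[r]X_{i-1}$. The $n$
corays partition the non-projective modules of $\cC$. We set $[0]X_i=0$.

\subsection{Plan of the proof}

We attach a weight to each coray so that the total weight is positive, while the
members of $\cS$ force certain partial sums to be non-positive.

\begin{Prop}\label{prop:weights}
There are integers $w_i$ $(i\in\mathbb{Z})$, with $w_{i+n}=w_i$, such that
\begin{enumerate}[\rm(i)]
\item $w_1+\cdots+w_n>0$;
\item if $[r]X_i\in\cS$ and $1\leq l\leq r$, then $w_i+w_{i-1}+\cdots+w_{i-l+1}\leq0$.
\end{enumerate}
\end{Prop}

Theorem \ref{thm:length} comes from taking $l=n$. Theorem \ref{thm:number} comes from
taking $l=1$, as no coray carries two members of $\cS$. The weights are increments,
far from the mouth, of the function
\begin{equation}\label{eq:h}
h(M):=\sum_{S\in\cS}\dim_k\sthom(S,M).
\end{equation}
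When $\cS$ consists of the simple modules, $h(M)$ is the length of $\soc M$ for every
indecomposable non-projective $M$. Property (i) holds because $h$ is unbounded on
$\cC$, and (ii) because $h$ is subadditive on almost split sequences, strictly so on
those ending in $\cS$.

In \cite{CLZ}, each theorem is proved by exhibiting an infinite sequence of modules in
the syzygy component $\Omega(\cC)$ that have no finite filtration by $\cS$. This
requires all non-split triangles from these modules to members of $\cS$, which are
found using Serre duality and the dimension formulas of Erdmann and Kerner \cite{EK}.
For Theorem \ref{thm:length} it also requires showing that $\Omega(\cC)\neq\cC$ and
describing $\cS\cap\Omega(\cC)$. The argument below needs none of these steps, and it
never considers $\Omega(\cC)$.

The tools we use are classical. Subadditive functions on periodic components go back
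to Happel, Preiser and Ringel \cite{HPR}, and functions of the form
$\dim_k\sthom(Y,-)$ were used on Auslander-Reiten components in \cite{Okuyama,ES,EK}.
The bound for simple modules in \cite{MS} is also obtained by counting, there with
composition lengths. What we add is the choice of the function \eqref{eq:h} and the
use of its growth.

\subsection{A consequence of the proposition}

The following restriction is not stated in \cite{CLZ}. For $n=4$, for example, it
prevents $[2]X_2$ and $[2]X_4$ from lying in the same sms, which the two bounds alone
would allow.

\begin{Cor}\label{cor:wing}
For some integer $j$, the set $\cS\cap\cC$ is contained in the wing
\[
\{\,[r]X_i \mid j<i<j+n,\ 1\leq r\leq i-j\,\}.
\]
\end{Cor}

\begin{proof}
We use the familiar cycle lemma argument. By Proposition \ref{prop:weights}(i), the
sums $w_1+\cdots+w_m$ $(m\geq0)$ tend to infinity. Let $j-1$ be the last $m$ at which
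they take their least value. Then $w_j+\cdots+w_i>0$ for all $i\geq j$. Write a member
of $\cS\cap\cC$ as $[r]X_i$ with $j\leq i<j+n$. If $r>i-j$, then Proposition
\ref{prop:weights}(ii) with $l=i-j+1$ gives a contradiction. Hence $1\leq r\leq i-j$.
\end{proof}

\section{Reminders on almost split sequences}\label{sec:remind}

We use three standard facts.

\begin{enumerate}[(F1)]
\item A short exact sequence $0\to L\to E\to M\to0$ gives a triangle in $\stmod A$
\cite[Chapter I]{Happel}. Hence for every module $Y$ the sequences
\begin{gather*}
\sthom(Y,L)\to\sthom(Y,E)\to\sthom(Y,M),\\
\sthom(M,Y)\to\sthom(E,Y)\to\sthom(L,Y)
\end{gather*}
are exact in the middle.

\item The components of the two maps in an almost split sequence are irreducible.
Conversely, an irreducible map to an indecomposable non-projective module is a
component of the right-hand map of an almost split sequence
\cite[Theorem V.5.3]{ARS}.

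\item (Auslander) A component of the Auslander-Reiten quiver whose modules have bounded
length is finite \cite[Theorem VI.1.4]{ARS}.
\end{enumerate}

By the shape of $\cC$, the almost split sequence ending in $[r]X_i$, for $r\geq1$, is
of the form
\begin{equation}\label{eq:mesh}
0\to[r]X_{i-1}\to[r+1]X_i\oplus[r-1]X_{i-1}\oplus P\to[r]X_i\to0,
\end{equation}
where $P$ is projective and possibly zero.

The next lemma is known \cite[Lemma 2.6]{EK}. For completeness we prove it, by the
usual argument for sectional paths (cf.\ \cite{IT}).

\begin{Lem}\label{lem:coray}
If $1\leq r\leq s$, then $\sthom([s]X_i,[r]X_i)\neq0$. Consequently, each coray
contains at most one member of $\cS$.
\end{Lem}

\begin{proof}
We show by induction on $s-r$ that, for any irreducible map
$\epsilon\colon[r-1]X_{i-1}\to[r]X_i$ (read $\epsilon=0$ if $r=1$), some morphism
$[s]X_i\to[r]X_i$ does not factor through $\epsilon$ in $\stmod A$. Such a morphism is
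non-zero. For $s=r$, take the identity.

Let $s>r$. By (F2) we may choose \eqref{eq:mesh} so that in $\stmod A$ its right-hand
map is $(\pi,\epsilon)$ for some $\pi\colon[r+1]X_i\to[r]X_i$. The component
$\epsilon'\colon[r]X_{i-1}\to[r+1]X_i$ of its left-hand map is irreducible, so by
induction some $u\colon[s]X_i\to[r+1]X_i$ does not factor through $\epsilon'$ in
$\stmod A$. If $\pi u=\epsilon v$ in $\stmod A$, then by (F1) the morphism $(u,-v)^t$
factors through the left-hand map, so $u$ factors through $\epsilon'$, a
contradiction. Thus $\pi u$ is as required.

The last assertion now follows from orthogonality.
\end{proof}

\section{Proving Proposition \ref{prop:weights}}\label{sec:weights}

The function $h$ of \eqref{eq:h} is additive on direct sums, vanishes on projective
modules, and equals $1$ on members of $\cS$. By (F1) it satisfies
$h(E)\leq h(L)+h(M)$ for every exact sequence $0\to L\to E\to M\to0$. So the modules on
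which $h$ is finite form a closed class containing $\cS$, and $h$ is finite everywhere.

\begin{Lem}\label{lem:unbounded}
The function $h$ is unbounded on $\cC$.
\end{Lem}

\begin{proof}
Suppose it is bounded. The modules $Y$ for which $\dim_k\sthom(Y,-)$ is bounded on
$\cC$ form a closed class, by (F1). This class contains $\cS$, so it contains
$A/\rad A$.

Let $M\in\cC$ be non-projective. No non-zero map from a simple module $L$ to $M$
factors through a projective module. Indeed, projective modules are injective, so such
a map would extend to an embedding of the injective envelope of $L$ in $M$, and this
embedding would split. Therefore
\[
\sthom(A/\rad A,M)=\Hom(A/\rad A,M)\cong\soc M.
\]
Thus the dimensions of these socles are bounded. As $M$ embeds in the injective
envelope of its socle, $\dim_kM\leq\dim_kA\cdot\dim_k\soc M$. Hence the modules in
$\cC$ have bounded length. Since $\cC$ is infinite, this contradicts (F3).
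\end{proof}

For $r\geq1$ and $i\in\mathbb{Z}$, put
\[
d_i(r):=h([r]X_i)-h([r-1]X_{i-1}).
\]

\begin{Lem}\label{lem:decrease}
We have $d_i(r+1)\leq d_i(r)$. If $[r]X_i\in\cS$, then $d_i(r+1)\leq d_i(r)-1$.
\end{Lem}

\begin{proof}
Write \eqref{eq:mesh} as $0\to\tau M\to E\to M\to0$. Then
\[
d_i(r)-d_i(r+1)=h(\tau M)+h(M)-h(E)\geq0.
\]
Now let $M\in\cS$. For every $S\in\cS$, the map $\sthom(S,E)\to\sthom(S,M)$ is zero.
Indeed, a non-zero composite $S\to E\to M$ in $\stmod A$ would be invertible by
orthogonality, whereas $M$ is not a direct summand of $E$. So (F1) gives
$h(E)\leq h(\tau M)$, and the difference above is at least $h(M)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
The sequence $H(r):=\sum_{i=1}^nh([r]X_i)$ is unbounded by Lemma \ref{lem:unbounded},
so $H(R)>H(R-1)$ for infinitely many $R$. The set $\cS\cap\cC$ is finite by Lemma
\ref{lem:coray}, so we can choose such an $R$ exceeding the quasi-length of each of
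its members. Put $w_i:=d_i(R)$. Then
\[
w_1+\cdots+w_n=H(R)-H(R-1)>0,
\]
which is (i).

Let $[r]X_i\in\cS$ and $1\leq l\leq r$. Since $r<R$, Lemma \ref{lem:decrease} gives
$w_i\leq d_i(r)-1$, and $w_{i-j}\leq d_{i-j}(r-j)$ for $0<j<l$. Adding these
inequalities, we obtain a telescoping sum:
\[
\sum_{j=0}^{l-1}w_{i-j}\leq-1+\sum_{j=0}^{l-1}d_{i-j}(r-j)
=-1+h([r]X_i)-h([r-l]X_{i-l}).
\]
The right-hand side is at most $0$, because $h([r]X_i)=1$. This is (ii).
\end{proof}

\begin{Rem}
It is observed in \cite[Section 2.1]{CLZ} that the argument given there should carry
over to other triangulated categories with Auslander-Reiten triangles. Our Lemma
\ref{lem:unbounded} uses socles and lengths of modules, so we make no claim beyond
stable module categories, the setting in which both theorems are stated.
\end{Rem}

\section{Proving Theorems \ref{thm:number} and \ref{thm:length}}\label{sec:theorems}

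Take weights $w_i$ as in Proposition \ref{prop:weights}.

\begin{proof}[Proof of Theorem \ref{thm:number}]
By (i), some $w_i$ is positive. By (ii) with $l=1$, the coray of $X_i$ contains no
member of $\cS$. Each of the other $n-1$ corays contains at most one, by Lemma
\ref{lem:coray}. Hence $|\cS\cap\cC|\leq n-1$. Homogeneous tubes are covered by the
case $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
If $[r]X_i\in\cS$ with $r\geq n$, then (ii) with $l=n$ gives $w_1+\cdots+w_n\leq0$,
by periodicity of the weights. This contradicts (i).
\end{proof}

\end{document}
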